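# Gaussian clocks: a short proof of the long-time Gaussian approximation of density-dependent Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prodhomme proved that a density-dependent Markov chain with scale parameter $K$, whose fluid limit tends to an exponentially stable equilibrium, can be coupled with its Gaussian approximation to precision $\varepsilon$ for a time of order $\exp(VK\varepsilon)$. This holds down to $\varepsilon$ of order $\log K/K$. His proof, like Kurtz's on a fixed interval, passes through an auxiliary nonlinear diffusion. We give a different coupling, in which the Gaussian process itself runs the Brownian clocks. The diffusion disappears, and so does the preliminary moderate deviation estimate for the chain. The full theorem follows from one error identity and one first-exit argument.

## 1. Introduction

### 1.1 The theorem

Let $E\subset\mathbb Z^d\setminus\{0\}$ be finite and nonempty, and let $\beta_e:\mathbb R^d\to[0,\infty)$ for $e\in E$. For $K>0$, let $N$ be the Markov chain on $\mathbb Z^d$ that starts at $\lfloor Kx\rfloor$ and jumps from $n$ to $n+e$ at rate $K\beta_e(n/K)$. Put
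$$X=N/K,\qquad F=\sum_{e\in E}\beta_e\,e .$$
The hypotheses are those of [11].

* **(H1)** The chain does not explode. On an open set $\mathcal U\subset\mathbb R^d$, each $\beta_e$ is differentiable, and $\nabla\beta_e$ and $\sqrt{\beta_e}$ are locally Lipschitz.
* **(H2)** There is $x_*\in\mathcal U$ such that $F(x_*)=0$ and all eigenvalues of $F'(x_*)$ have negative real part.

Let $\varphi=\varphi_x$ solve $\dot\varphi=F(\varphi)$, $\varphi(0)=x$, in $\mathcal U$. Let $\mathcal U_*$ be the set of $x$ for which $\varphi_x(t)\to x_*$. For such $x$, put $A(t)=F'(\varphi(t))$. The Gaussian fluctuation process $U$ is the solution of the linear equation
$$U(t)=\int_0^tA(s)U(s)\,ds+\sum_{e\in E}e\int_0^t\sqrt{\beta_e(\varphi(s))}\,dW_e(s),\tag{1}$$
where the $W_e$ are independent standard Brownian motions. The Gaussian approximation of $X$ is
$$Z=\varphi+U/\sqrt K .$$

**Theorem.** *Assume (H1) and (H2), and let $\mathcal D\subset\mathcal U_*$ be compact. There are $C,V,\alpha,\delta>0$ with the following property. For every $K\ge2$ and $x\in\mathcal D$ there is a coupling of $X$ and $U$ such that, for all $T\ge0$ and all $\varepsilon$ with $\alpha\log K/K\le\varepsilon\le\delta$,*
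$$\mathbf P\Big(\sup_{0\le t\le T}\big|X(t)-\varphi(t)-U(t)/\sqrt K\big|>\varepsilon\Big)\le C(T+1)\exp(-VK\varepsilon).$$

If $\varepsilon(K)\to0$, then $\varepsilon(K)\le\delta$ for large $K$. So this statement contains Prodhomme's main theorem [11, Theorem 1.1] in full.

### 1.2 Previous work

Kurtz [9] obtained the precision $C_T\log K/K$ on a fixed interval $[0,T]$; see also [4, Chapter 11]. He wrote $N$ in terms of time-changed Poisson processes, and coupled these to Brownian motions by the Komlós–Major–Tusnády (KMT) theorem [8]. His constant $C_T$ grows exponentially with $T$.

Prodhomme [11] reached long times by restarting the KMT coupling at every integer time and using the stability of the linearized flow. His is the only proof of the theorem that I know of, and recent work such as [10] quotes the result from it. The related papers [1, 2] treat diffusion-type approximations near boundaries.

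Kurtz and Prodhomme both pass through the nonlinear diffusion
$$dY=F(Y)\,dt+K^{-1/2}\sum_e e\sqrt{\beta_e(Y)}\,dW_e .$$
After constructing $Y$, the proof in [11] establishes three successive long-time estimates: for $X-\varphi$, for $X-Y$ and for $Y-Z$. Each has its own error decomposition and exit argument, and each uses the preceding ones.

### 1.3 What is new

The new contributions are the coupling and the resulting proof.

The diffusion $Y$ is used because it solves *exactly* the Brownian analogue of the time-change equation for $X$. But an approximate solution is enough, and $Z$ is already one. We therefore start from $Z$ and form the martingales
$$\sqrt K\int\sqrt{\beta_e(Z)}\,dW_e .$$
We write them as time-changed Brownian motions, attach Poisson processes by KMT, and build the chain from those.

This has two effects. The Poisson and Brownian clocks now differ by $K\int(\beta_e(X)-\beta_e(Z))$, which is controlled by the very error $X-Z$ that we want to bound. And the only a priori estimate needed concerns $U$, which solves a linear equation. So the argument closes in one step.

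| | Proof in [11] | This proof |
|---|---|---|
| Auxiliary process | $Y$, from a weak existence theorem for SDEs | none |
| Nonlinear comparisons | three (Propositions 3.8–3.10) | one |
| Moderate deviations of $X$ and $Y$ | needed first | not needed |
| Exit times | four | one |
| Error terms | seven | three |

I keep Kurtz's use of time changes and KMT, and Prodhomme's restarts at integer times. Lemma 1 below is essentially Prodhomme's deterministic stability estimate [11, Lemmas 3.1 and 3.2], with a shorter proof. Lemma 2 is a linear variant of the Brownian increment bound in [4, Section 11.3]. No result of [9] or [11] is assumed.

## 2. Classical tools

We use four standard facts. The proof in [11] also relies on all four.

**KMT coupling** ([8]; [4, Chapter 7, Corollary 5.3]). There are constants $a,b,c>0$, and a standard Brownian motion $B$ and a unit-rate Poisson process $P$ on one probability space, such that $\tilde P(s)=P(s)-s$ satisfies
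$$\mathbf P\Big(\sup_{s\le n}|\tilde P(s)-B(s)|>c\log n+z\Big)\le a\exp(-bz)\qquad(n\ge1,\ z\ge0).\tag{2}$$
We may assume $b\le1\le c$. We call any pair with this joint law a *KMT pair*.

**Knight's theorem** ([7]; [12, Chapter V, Theorems 1.9 and 1.10]). Let $(M_i)$ be countably many continuous local martingales in one filtration, with $M_i(0)=0$ and $\langle M_i,M_k\rangle=0$ for $i\ne k$. Then, on an extension of the probability space, there are independent standard Brownian motions $B_i$ with $M_i(t)=B_i(\langle M_i\rangle(t))$ for all $t$. (Each $B_i$ is built from $M_i$ and its own auxiliary Brownian motion, so the countable case follows from the finite one.)

**Poisson representation** ([4, Chapter 6, Theorem 4.1]). Given $n\in\mathbb Z^d$ and independent unit-rate Poisson processes $P_e$, the equation
$$N(t)=n+\sum_e e\,P_e\Big(K\int_0^t\beta_e(N(s)/K)\,ds\Big)$$
has a unique solution, constructed jump by jump. This solution is the chain started at $n$.

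**Exponential martingale inequality.** Let $M$ be a continuous local martingale with $M(0)=0$, and let $\lambda,u>0$. Outside an event of probability at most $2\exp(-u)$,
$$|M(t)|\le\lambda\langle M\rangle(t)+u/\lambda\qquad\text{for all }t\ge0.\tag{3}$$
This follows from the maximal inequality for the positive supermartingales $\exp(\pm\lambda M-\lambda^2\langle M\rangle/2)$.

## 3. Two lemmas

Throughout, $j$ denotes a nonnegative integer.

**Lemma 1 (stability).** *There are $\rho>0$, $\Gamma\ge1$ and a compact set $\mathcal S\subset\mathcal U$ such that the following hold for every $x\in\mathcal D$.*

*(a) For every $t\ge0$, the closed ball of radius $\rho$ about $\varphi(t)$ lies in $\mathcal S$.*

*(b) Let $v,h:[0,\tau]\to\mathbb R^d$ be càdlàg, with $v(t)=\int_0^tA(s)v(s)\,ds+h(t)$. Suppose that*
$$|h(0)|\le\eta,\qquad |h(t)-h(j)|\le\eta\quad\text{whenever } j\le t\le(j+1)\wedge\tau .$$
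*Then $|v|\le\Gamma\eta$ on $[0,\tau]$.*

*Proof.* (a) Put $A_*=F'(x_*)$ and take Lyapunov's positive definite form
$$q(w)=w^{\mathsf T}Qw,\qquad Q=\int_0^\infty\exp(sA_*^{\mathsf T})\exp(sA_*)\,ds .$$
It satisfies $2w^{\mathsf T}QA_*w=-|w|^2$. By continuity of $F'$, there are $\kappa>0$ and an ellipsoid $O=\{y:q(y-x_*)<r_0\}$, with closure in $\mathcal U$, such that
$$w^{\mathsf T}QF'(y)w\le-\kappa\,q(w)\qquad(y\in O,\ w\in\mathbb R^d).\tag{4}$$
Integrating along the segment from $x_*$ to $y$ gives $(y-x_*)^{\mathsf T}QF(y)\le0$ on $O$. Hence no trajectory leaves $O$.

The sets $\{x\in\mathcal D:\varphi_x(t)\in O\}$ are open in $\mathcal D$, increase with $t$, and cover $\mathcal D$. By compactness one of them, say for $t=t_0$, equals $\mathcal D$. So all trajectories from $\mathcal D$ stay in the compact set
$$\overline O\cup\{\varphi_x(t):x\in\mathcal D,\ 0\le t\le t_0\}\subset\mathcal U .$$
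Let $\mathcal S$ be its closed $\rho$-neighbourhood, with $\rho$ small enough that $\mathcal S\subset\mathcal U$.

(b) Let $\ell=\max_{\mathcal S}\|F'\|$. If $\dot w=Aw$, then $\frac{d}{dt}q(w)$ is always at most a fixed multiple of $q(w)$. By (4), it is at most $-2\kappa q(w)$ after time $t_0$. So the propagator $\Psi$ of this linear equation satisfies
$$\|\Psi(t,s)\|\le C_0\exp(-\kappa(t-s))\qquad(0\le s\le t),$$
with $C_0$ independent of $x$.

Set $h=0$ at negative times. Then $|h(t)-h(s)|\le3\eta$ whenever $t-1\le s\le t\le\tau$. The moving average $g(t)=\int_{t-1}^th(s)\,ds$ therefore satisfies $|h-g|\le3\eta$, and $|\dot g|\le3\eta$ almost everywhere. The function $w=v-h+g$ is absolutely continuous, vanishes at $0$, and solves
$$\dot w=Aw+A(h-g)+\dot g .$$
Variation of constants gives $|w|\le3\eta(\ell+1)C_0/\kappa$. Finally, $|v|\le|w|+3\eta$. ∎

**Lemma 2 (KMT with two clocks).** *Let $(B,P)$ be a KMT pair. Let $0<\delta\le1$, $n\ge2$ and $u\ge2c\log n$. Outside an event of probability at most $(a+4)\exp(-bu/2)$,*
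$$|\tilde P(s)-B(s')|\le\delta|s-s'|+5u/\delta\qquad\text{for all }s,s'\in[0,n].$$

*Proof.* By (2), we have $|\tilde P-B|\le u$ on $[0,n]$ outside an event of probability at most $a\exp(-bu/2)$. By (3), outside an event of probability at most $2(n+1)\exp(-u)\le4\exp(-u/2)$,
$$|B(s)-B(k)|\le\delta(s-k)+u/\delta\qquad\text{for all integers }k\in[0,n]\text{ and all }s\ge k .$$
Apply this to $s$ and to $s'$, with $k=\lfloor s\wedge s'\rfloor$. We obtain
$$|\tilde P(s)-B(s')|\le u+\delta(|s-s'|+2)+2u/\delta .$$
The claim follows because $\delta\le1\le u$. ∎

## 4. Proof of the theorem

Choose $L\ge1$ such that, on $\mathcal S$, we have $\beta_e\le L$ and the functions $\beta_e$, $\sqrt{\beta_e}$ and $F'$ are $L$-Lipschitz. Define
$$m=\sum_e|e|,\qquad\gamma=\Gamma m(L+1),\qquad C_1=\sqrt d+L(1+\gamma^2)+m(L+6+L^2\gamma^2),$$
$$\delta=\min\Big\{\frac{\rho}{\gamma+1},\ \frac1{2\Gamma C_1}\Big\},\qquad\alpha=\frac{2c\,(1+\log_2L)}{\delta^2}.$$
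Note that $\delta\le1$. None of these constants depends on $K$, $x$, $\varepsilon$ or $T$. Fix $K\ge2$ and $x\in\mathcal D$.

### Step 1. The coupling

Start with the Brownian motions $W_e$, the solution $U$ of (1), and $Z=\varphi+U/\sqrt K$. Put $\sigma_e=\sqrt{\beta_e}\,\mathbf 1_{\mathcal S}$, a bounded Borel function. For $t\in[j,j+1]$ define
$$G_{e,j}(t)=\int_j^t\sigma_e(\varphi)\,dW_e,\qquad M_{e,j}(t)=\sqrt K\int_j^t\sigma_e(Z)\,dW_e,\qquad R_{e,j}=M_{e,j}-\sqrt K\,G_{e,j}.$$
Extend these processes by $0$ before time $j$, and keep them constant after time $j+1$. They are continuous martingales in the filtration of $(W_e)_{e\in E}$.

Distinct $M_{e,j}$ have zero covariation, since they use independent Brownian motions or non-overlapping time intervals. Knight's theorem gives independent Brownian motions $B_{e,j}$ such that, for $t\in[j,j+1]$,
$$M_{e,j}(t)=B_{e,j}\big(\theta^Z_{e,j}(t)\big),\qquad\theta^Z_{e,j}(t)=K\int_j^t\sigma_e(Z(s))^2\,ds .\tag{5}$$

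Let $\pi(B,\cdot)$ be a regular conditional law of $P$ given $B$ in a KMT pair. It exists because the path spaces are Polish. Given everything constructed so far, draw the processes $P_{e,j}$ independently from the laws $\pi(B_{e,j},\cdot)$. Then the $(B_{e,j},P_{e,j})$ are independent KMT pairs.

Finally, set $N(0)=\lfloor Kx\rfloor$ and define $N=KX$ successively on the intervals $[j,j+1]$ by
$$N(t)=N(j)+\sum_e e\,P_{e,j}\big(\theta^X_{e,j}(t)\big),\qquad\theta^X_{e,j}(t)=K\int_j^t\beta_e(X(s))\,ds .\tag{6}$$
The path of $N$ up to time $j$ is a function of the $P_{e,i}$ with $i<j$, so it is independent of $(P_{e,j})_{e\in E}$. By the Poisson representation and the Markov property, $N$ has the required law. The coupling depends on neither $\varepsilon$ nor $T$.

### Step 2. The error identity

Put
$$\Delta=K(X-Z)=N-K\varphi-\sqrt K\,U,\qquad h(t)=\Delta(t)-\int_0^tA(s)\Delta(s)\,ds .$$
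Combine (1), (5), (6) and $\dot\varphi=F(\varphi)$, and use $\Delta+\sqrt K\,U=K(X-\varphi)$. For $t\in[j,j+1]$ this gives
$$\begin{aligned}h(t)-h(j)={}&K\int_j^t\big[F(X)-F(\varphi)-F'(\varphi)(X-\varphi)\big]\,ds\\&+\sum_e e\,\Big[\tilde P_{e,j}\big(\theta^X_{e,j}(t)\big)-B_{e,j}\big(\theta^Z_{e,j}(t)\big)\Big]+\sum_e e\,R_{e,j}(t).\end{aligned}\tag{7}$$

### Step 3. The good event

Fix $T\ge0$ and $\varepsilon$ with $\alpha\log K/K\le\varepsilon\le\delta$. Put
$$r=K\varepsilon,\qquad u=\delta^2r .$$
The choice of $\alpha$ gives $u\ge2c\log(LK)$. In particular, $1\le u\le\delta r$.

Let $\Omega_0$ be the event that, for all $e\in E$, all $j\le T$, all $t\in[j,j+1]$ and all $s,s'\in[0,LK]$,
$$|G_{e,j}(t)|\le(L+1)\sqrt u,\tag{8}$$
$$|R_{e,j}(t)|\le\langle R_{e,j}\rangle(t)+u,\tag{9}$$
$$|\tilde P_{e,j}(s)-B_{e,j}(s')|\le\delta|s-s'|+5\delta r .\tag{10}$$
For (8), apply (3) with $\lambda=\sqrt u$, noting that $\langle G_{e,j}\rangle\le L$. For (9), apply (3) with $\lambda=1$. For (10), apply Lemma 2 with $n=LK$. A union bound over $e$ and $j$ gives
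$$\mathbf P(\Omega_0^c)\le(a+8)\,|E|\,(T+1)\exp(-b\delta^2K\varepsilon/2).\tag{11}$$

It remains to show that $|\Delta|\le r$ on $[0,T]$ whenever $\Omega_0$ occurs. The rest of the argument is deterministic.

### Step 4. The pathwise bound

Work on $\Omega_0$. By (8), Lemma 1(b) applies to equation (1). It gives, on $[0,T]$,
$$|U|\le\gamma\sqrt u,\qquad\text{hence}\qquad|Z-\varphi|\le\gamma\delta\sqrt\varepsilon\le\gamma\delta .\tag{12}$$

Suppose that $|\Delta(t)|>r$ for some $t\le T$, and let $\tau$ be the infimum of such times. By right-continuity, $|\Delta(\tau)|\ge r$. On $[0,\tau)$ we have $|X-Z|\le\varepsilon\le\delta$. By (12), both $X$ and $Z$ then lie within $(\gamma+1)\delta\le\rho$ of $\varphi$, in a ball contained in $\mathcal S$.

We bound the three terms of (7) for $j\le t\le(j+1)\wedge\tau$. The endpoint $t=\tau$ is allowed, because $X$ enters the right side of (7) only through time integrals.

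* **The drift.** By Taylor's formula and (12), the first term has norm at most
$$\frac{LK}2\int_j^t|X-\varphi|^2\,ds\le L(K\varepsilon^2+\gamma^2u)\le L(1+\gamma^2)\,\delta r .$$

* **The two clocks.** Both $\theta^X_{e,j}(t)$ and $\theta^Z_{e,j}(t)$ lie in $[0,LK]$. They differ by at most $KL\varepsilon=Lr$. By (10), each bracket in the second term has absolute value at most $(L+5)\,\delta r$.

* **The martingale.** Since $\sigma_e$ is $L$-Lipschitz on $\mathcal S$,
$$\langle R_{e,j}\rangle(t)=K\int_j^t\big(\sigma_e(Z)-\sigma_e(\varphi)\big)^2ds\le L^2\int_j^t|U|^2ds\le L^2\gamma^2u .$$
By (9), $|R_{e,j}(t)|\le(L^2\gamma^2+1)\,\delta r$.

Also $|h(0)|=|\lfloor Kx\rfloor-Kx|\le\sqrt d\le\sqrt d\,\delta r$. So Lemma 1(b) applies to $\Delta$ on $[0,\tau]$ with $\eta=C_1\delta r$, and yields
$$|\Delta(\tau)|\le\Gamma C_1\delta r\le r/2 .$$
This contradicts $|\Delta(\tau)|\ge r$.

Hence $\sup_{t\le T}|X(t)-Z(t)|\le\varepsilon$ on $\Omega_0$. By (11), the theorem holds with $C=(a+8)|E|$ and $V=b\delta^2/2$. ∎

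## 5. Remarks

**No joint filtration is needed.** The KMT coupling looks into the future, so $X$ and $W$ need not be adapted to a common filtration in which $W$ is Brownian. The proof does not require this. Every stochastic integrand is adapted to $W$ alone, the bound (10) holds for all pairs of times at once, and $\tau$ is used only pathwise.

**A KMT-type input cannot be avoided.** Take $d=1$, $\beta_1=1$, $\beta_{-1}(y)=\max(y-2,0)^2$ and $x=0$. The hypotheses hold with $\mathcal U=\mathbb R$ and $x_*=3$. On $[0,1]$ we have $\varphi(t)=t$ and $U=W_1$. The upward jumps of $N$ form a Poisson process $P(Kt)$, and $N(t)=P(Kt)$ on $[0,1]$ unless $P(K)>2K$. So the theorem itself couples $\tilde P$ with a Brownian motion to within $O(\log K)$ on $[0,K]$, with probability tending to one. This is the KMT rate.

**The hypothesis on $\sqrt{\beta_e}$ is redundant.** It follows from the rest of (H1) by the classical inequality associated with Glaeser [5] (see also [3]). Let $\beta=\beta_e$, and take a closed ball in $\mathcal U$. Since $\nabla\beta$ is Lipschitz on a slightly larger ball, there is a small $t>0$ such that, for all $y$ in the first ball,
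$$0\le\beta\big(y-t\nabla\beta(y)\big)\le\beta(y)-\tfrac t2|\nabla\beta(y)|^2 .$$
Hence $|\nabla\sqrt{\beta+\eta}|\le(2t)^{-1/2}$ there, for every $\eta>0$. Letting $\eta\to0$ shows that $\sqrt\beta$ is Lipschitz on the ball. In particular, the weaker estimate offered at the end of [11, Section 3.2], for the case where this hypothesis is dropped, is never needed.

For regular conditional laws and the extensions of the probability space used in Step 1, see [6, Chapter 6].
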